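\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\epsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\one}{\mathbf 1}

\title{Random points in convex position:\\ local minimality of the simplex and the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the probability $p_n(K)$ that $n$ independent uniform points of a convex body $K\subset\R^d$ are in convex position. Ellipsoids are known to maximize it, and simplices are expected to minimize it. Our main result is that, for every $d\ge2$ and every $n\ge d+2$, the simplex is a strict local minimizer of $p_n$, and the cube is a strict local minimizer among centrally symmetric bodies. In both cases the increase of $p_n$ is of the exact order of the proportion $\delta$ of volume that $K$ misses in its smallest circumscribed simplex or parallelepiped. We also treat the functional that arises as $n\to\infty$, the normalized maximal affine surface area of a convex subset of $K$. It grows by the factor $1+\delta+o(\delta)$, which gives a local reverse affine isoperimetric inequality in every dimension. We do not settle the global minimization problems.
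\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Sylvester's problem}

Finitely many points of $\R^d$ are in \emph{convex position} if none of them lies in the convex hull of the others. Let $p_n(K)$ be the probability that $n$ independent uniform points of a convex body $K\subset\R^d$ are in convex position. It is an affine invariant of $K$, and it equals $1$ unless $n\ge d+2$.

Blaschke \cite{Blaschke} showed that in the plane $p_4$ is smallest for triangles and largest for ellipses. Valtr \cite{Valtr} asked whether this is so for all $n$, and Marckert and Rahmani \cite{MR} proved it for $n=5$. Irlbeck and Kabluchko \cite{IK} have recently shown that ellipsoids maximize $p_n$ for all $d$ and $n$.

Much less is known about the minimum when $d\ge3$. For $n=d+2$, minimizing $p_n$ is the same as maximizing the normalized expected volume of a random simplex in $K$. That simplices do so is a well known conjecture. Campi, Colesanti and Gronchi \cite{CCG} found necessary conditions on the extremal bodies, and Rademacher \cite{Rad} did so for the closely related isotropic constant. These arguments use the fact that the volume of a simplex is a convex function of each vertex, which has no direct counterpart for $n>d+2$.

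For large $n$ the problem is tied to the affine surface area $\Omega$. Let
\begin{equation}\label{eq:A}
\alpha=\frac{d-1}{d+1},\qquad A(K)=\max_{L\subseteq K}\Omega(L),\qquad \A(K)=\frac{A(K)^{1/\alpha}}{|K|},
\end{equation}
where $L$ ranges over convex bodies and $|K|$ is the volume. B\'ar\'any \cite{Bar99} conjectured that
\begin{equation}\label{eq:barany}
\lim_{n\to\infty}n^{2/(d-1)}p_n(K)^{1/n}=c_d\,\A(K),
\end{equation}
and proved this for $d=2$. Proofs for all $d$ have recently been proposed; see the introduction of \cite{IK}. Ellipsoids maximize $\A$ by the affine isoperimetric inequality, so to find the minimum of $\A$ is to reverse that inequality. Giladi, Huang, Sch\"utt and Werner \cite{GHSW} bounded $\A$ from below up to a factor depending on the dimension.

Our goal is to prove the local forms of both minimization problems in all dimensions. For the volume product, local results of this kind are due to Nazarov, Petrov, Ryabogin and Zvavitch \cite{NPRZ} at the cube, and to Kim and Reisner \cite{KR} at the simplex.

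\subsection{Overview}

Let $Q$ be a simplex and $K$ a convex body, or let $Q$ be a cube and $K$ a centrally symmetric convex body. Let $\delta$ be the proportion of volume that $K$ misses in the smallest affine copy of $Q$ containing it. We show in our main result, Theorem~\ref{thm:main}, that
\[
p_n(K)\ge(1+c\delta)\,p_n(Q)\qquad\text{whenever }\delta\le\delta_0,
\]
where $c,\delta_0>0$ depend on $d$ and $n$. We show in Theorem~\ref{thm:affine} that $\A(K)=(1+\delta+o(\delta))\A(Q)$. Neither proof uses \eqref{eq:barany}. Both results are local, and we do not obtain a single $\delta_0$ that works for all $n$ in Theorem~\ref{thm:main}.

After an affine map, $K$ is obtained from $Q$ by pushing each facet inwards by a convex function $\phi\ge0$ that vanishes at the center of the facet. To first order, the change in $p_n$ is minus a multiple of the covariance on $\partial Q$ of $\phi$ with the probability $r(x)$ of convex position given that one point is at $x$. We show that on each facet $r$ decreases away from the center in the sense of majorization. For this we fix the projections of the points along an edge of $Q$. The admissible heights then form a union of convex polytopes in $\R^{n-1}$, and the key tool is the Brunn--Minkowski inequality of \cite{IK} for such unions. A correlation inequality then bounds the covariance by a fixed negative multiple of the mean of $\phi$.

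For $\A$, we show that $Q$ has a subset of maximal affine surface area that meets $\partial Q$ only at the centers of the facets. Bending the facets therefore has no first order effect on $A$.

\subsection{Preliminaries}\label{ssec:prelim}

Throughout, $d\ge2$ and $n\ge d+2$. We handle the following two cases together.
\begin{enumerate}
\item[(I)] $Q$ is a regular simplex, $K$ is any convex body, and a \emph{copy} of $Q$ is any simplex.
\item[(II)] $Q$ is a cube, $K$ is a convex body with $K=-K$, and a \emph{copy} of $Q$ is any parallelepiped centered at the origin.
\end{enumerate}
In both cases $Q$ is centered at the origin and $|Q|=1$. We write $p=p_n(Q)$.

\begin{defn}
Let $S$ be a copy of $Q$ of least volume that contains $K$. We define $\delta=\delta(K)=1-|K|/|S|$.
\end{defn}

Thus $\delta(K)=0$ exactly when $K$ is a copy of $Q$, and $\delta(K)\to0$ as the Banach--Mazur distance from $K$ to $Q$ tends to $1$.

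Let $\mu$ be the uniform probability measure on $\partial Q$. All facets are at the same distance from the origin, so
\begin{equation}\label{eq:polar}
\int_Qf(x)\,dx=\int_{\partial Q}\int_0^1f(sy)\,d\,s^{d-1}\,ds\,\mu(dy).
\end{equation}

We use the following facts about a regular simplex or cube $G$. Its symmetry group is generated by reflections, is transitive on facets, and acts irreducibly. Each facet is again a regular simplex or cube, and its symmetries extend to symmetries of $G$. If $e$ is the direction of an edge of $G$, then the hyperplane through the center orthogonal to $e$ is a hyperplane of symmetry. We call it the \emph{mirror} of $e$.

\medskip
\noindent\underline{Note on constants:} Constants, including those implied by $O(\cdot)$, may depend on $d$, and on $n$ in statements about $p_n$. They never depend on $K$. Likewise, $o(1)$ denotes a quantity that tends to $0$ with $\delta$, uniformly in $K$.

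\subsubsection{Convex geometry}

For a convex body $L$, let $\Omega(L,\cdot)$ be the measure on $\partial L$ with density $\kappa^{1/(d+1)}$ with respect to surface area. Here $\kappa$ is the generalized Gauss curvature, which exists almost everywhere and depends only on the boundary near the given point. The total mass is the affine surface area $\Omega(L)$. We need the following standard facts; see \cite{Lutwak,Hug} and \cite[Section 10.5]{Schneider}.
\begin{enumerate}
\item[($\Omega$1)] For an invertible affine map $\Phi$ and a Borel set $U$, we have $\Omega(\Phi L,\Phi U)=|\det\Phi|^\alpha\,\Omega(L,U)$.
\item[($\Omega$2)] $\Omega$ is upper semicontinuous in the Hausdorff metric, and $\Omega(L)\le C|L|^\alpha$.
\item[($\Omega$3)] Steiner symmetrization does not decrease $\Omega$.
\end{enumerate}
By ($\Omega$2), the maximum in \eqref{eq:A} is attained, and the maximizers form a compact family of convex bodies. By ($\Omega$1), $\A$ is affinely invariant.

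\subsubsection{Two results of Irlbeck and Kabluchko}

Let $\pi_i:\R^N\to\R^{N-1}$ delete the $i$th coordinate. The first result is Lemma 11 of \cite{IK}.

\begin{thm}\label{thm:BM}
Let $N\ge2$, and let $I$ be a set of coordinates of $\R^N$. For $\sigma\in\{+1,-1\}^I$, let $A_\sigma,B_\sigma\subset\R^N$ be nonempty bounded open convex sets. Suppose that, for each $i\in I$, neither $\pi_iA_\sigma$ nor $\pi_iB_\sigma$ changes when only the sign $\sigma_i$ is changed. Then
\[
V(h)=\sum_\sigma\big|(1-h)A_\sigma+hB_\sigma\big|
\]
satisfies $V(h)^{1/N}\ge(1-h)V(0)^{1/N}+hV(1)^{1/N}$ for $0\le h\le1$.
\end{thm}

Given a unit vector $e$, we write points of $\R^d$ as $(x,y)$, where $x\in e^\perp$ is the projection and $y\in\R$ is the height. Let $D$ be the interior of the projection of $Q$, and let $[m(x)-w(x),\,m(x)+w(x)]$ be the chord of $Q$ over $x$. For $|t|\le1$, let $Q_t$ be the convex body with chords $[tm(x)-w(x),\,tm(x)+w(x)]$. Then $Q_1=Q$ and $|Q_t|=1$.

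For distinct $x_1,\dots,x_n\in D$, let $W(t)=W(t;x_1,\dots,x_n)$ be the volume of the set of height vectors for which the points $(x_i,y_i)$ lie in the interior of $Q_t$ and are in convex position. Thus $p_n(Q_t)=\int_{D^n}W(t)$. The second result combines Proposition 2 and Lemmas 8 and 10 of \cite{IK}. It holds with any convex body of volume one in place of $Q$.

\begin{thm}\label{thm:steiner}
The function $W(t)^{1/n}$ is positive, even and concave on $[-1,1]$. If $m$ is not an affine function on $D$, then $p_n(Q_0)>p_n(Q_1)$.
\end{thm}

\section{Characteristics of bodies close to $Q$}

\subsection{The position of $K$}

Since $p_n$, $\A$ and $\delta$ are affinely invariant, we assume from now on that $Q$ itself is a smallest copy containing $K$. Thus $K\subseteq Q$ and $|K|=1-\delta$. The following lemma is classical (see \cite{Klee} for simplices), and we include the short proof.

\begin{lem}\label{lem:centers}
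$K$ contains the center of every facet of $Q$.
\end{lem}

\begin{proof}
Let $F=\{x\in Q:u\cdot x=1\}$ be a facet whose center $c_F$ is not in $K$. Every affine function on the hyperplane of $F$ is the restriction of a linear function. Hence there is a vector $g$ with $g\cdot c_F>0$ and $g\cdot x<0$ for all $x\in K\cap F$.

Replace the constraint $u\cdot x\le1$ by $(u+\eps g)\cdot x\le1$. In Case (II), change the opposite constraint in the same way. For small $\eps>0$ the result is a copy of $Q$. It still contains $K$, because $u\cdot x$ is bounded away from $1$ on the compact set $K\cap\{g\cdot x\ge0\}$. The derivative of its volume at $\eps=0$ is a positive multiple of $-\int_Fg\cdot x=-|F|\,g\cdot c_F<0$. This contradicts the minimality of $Q$.
\end{proof}

In particular, the origin is an interior point of $K$. Let $\|\cdot\|_K$ be the gauge of $K$, and define
\[
\phi(y)=\|y\|_K-1,\qquad y\in\partial Q.
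\]

\begin{lem}\label{lem:phi}
On each facet, $\phi$ is convex and nonnegative, and it vanishes at the center. Moreover $\max\phi=o(1)$. For every fixed continuous function $f$ on $Q$,
\begin{equation}\label{eq:layer}
\int_{Q\setminus K}f(x)\,dx=d\int f\phi\,d\mu+o(\delta).
\end{equation}
In particular, $d\int\phi\,d\mu=(1+o(1))\delta$.
\end{lem}

\begin{proof}
The first assertion follows from the convexity of the gauge, the inclusion $K\subseteq Q$ and Lemma~\ref{lem:centers}. Convex subsets of $Q$ whose volumes tend to $1$ converge to $Q$, by Blaschke's selection theorem. Hence $\max\phi=o(1)$.

By \eqref{eq:polar},
\[
\int_{Q\setminus K}f=\int_{\partial Q}\int_{1/(1+\phi(y))}^1f(sy)\,d\,s^{d-1}\,ds\,\mu(dy).
\]
By uniform continuity, the inner integral is $d\,\phi(y)(f(y)+o(1))$, uniformly in $y$. Taking $f=1$ gives the last assertion, and \eqref{eq:layer} follows.
\end{proof}

\subsection{The first variation of $p_n$}

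Let $X_2,\dots,X_n$ be independent uniform points of $Q$. For $x\in\R^d$, define
\[
r(x)=\mathbb P\big(x,X_2,\dots,X_n\text{ are in convex position}\big).
\]
This function is invariant under the symmetries of $Q$. It is also continuous. Indeed, for fixed $x$ the $n$ points are almost surely in general position, and then a small displacement of $x$ does not affect whether they are in convex position.

\begin{lem}\label{lem:variation}
Let $M$ be a convex body, and let $g=\one_M-\one_Q$. If $\|g\|_{L_1}\le1$, then
\begin{equation}\label{eq:variation}
|M|^n\,p_n(M)=p+n\int gr\,dx+O\big(\|g\|_{L_1}^2\big).
\end{equation}
Consequently, $\int r\,d\mu=p$.
\end{lem}

\begin{proof}
The left side of \eqref{eq:variation} is the integral of $\prod_{i=1}^n(\one_Q+g)(x_i)$ over the $n$-tuples in convex position. Expand the product. The terms with no factor $g$ and with one factor $g$ give $p$ and $n\int gr$. The remaining terms contribute at most $2^n\|g\|_{L_1}^2$ in absolute value.

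Now take $M=(1-\eps)Q$. The left side is $(1-\eps)^{nd}p$, while $\int gr=-d\eps\int r\,d\mu+o(\eps)$ by \eqref{eq:polar}. Comparing the terms of order $\eps$ gives $\int r\,d\mu=p$.
\end{proof}

\section{The function $r$ on a facet}

\begin{defn}
Let $G$ be a regular simplex or a cube. A bounded measurable function $f:G\to\R$ is \emph{monotone} if the following hold.
\begin{enumerate}
\item $f$ is invariant under the symmetries of $G$.
\item For every edge direction $e$ and every $x\in G$ on the mirror of $e$, the value $f(x+se)$ is a nondecreasing function of $|s|$.
\end{enumerate}
\end{defn}

On a simplex, these are the Schur convex functions of the barycentric coordinates. Every bounded convex function that is invariant under the symmetries of $G$ is monotone.

\subsection{Monotonicity}

The proof of the next lemma adapts the decomposition and the reinsertion argument of \cite[Section 3]{IK} to configurations in which one point is held fixed on $\partial Q$.

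\begin{lem}\label{lem:monotone}
On each facet $F$ of $Q$, the function $p-r$ is monotone.
\end{lem}

\begin{proof}
Invariance is clear. Let $e$ be an edge direction of $F$, and use the coordinates $(x,y)$ of Subsection~\ref{ssec:prelim}. The reflection $y\mapsto-y$ preserves $Q$ and $F$, so the chords of $Q$ are $[-w(x),w(x)]$. Fix $x_1$ in the projection of $F$. We must show that $r(x_1,s)$ is nonincreasing in $|s|$ for $|s|\le w(x_1)$.

Fix distinct $x_2,\dots,x_n\in D$, and let $P=\conv\{x_1,\dots,x_n\}$. The outer normal $u$ of $F$ lies in $e^\perp$, and $u\cdot x_j<u\cdot x_1$ for $j\ge2$. Hence $x_1$ is a vertex of $P$. Let $I\subseteq\{2,\dots,n\}$ be the set of indices $i$ for which $x_i$ is not a vertex of $P$. For $i\in I$, let $\Lambda_i$ be the nonempty compact set of probability vectors $(\lambda_j)_{j\ne i}$ with $\sum_{j\ne i}\lambda_jx_j=x_i$.

Put $y_1=s$. For $\sigma\in\{+1,-1\}^I$, let $C_\sigma(s)$ be the set of all $(y_2,\dots,y_n)$ with $|y_j|<w(x_j)$ such that
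\begin{equation}\label{eq:signs}
\sigma_i\Big(y_i-\sum_{j\ne i}\lambda_jy_j\Big)>0\qquad\text{for all }i\in I\text{ and }\lambda\in\Lambda_i.
\end{equation}
These sets are bounded, open, convex and pairwise disjoint. A point over a vertex of $P$ is never in the convex hull of the other points. A point with index in $I$ avoids that hull exactly when it lies above it or below it. Therefore $\bigcup_\sigma C_\sigma(s)$ is the set of heights in the open chords that give convex position. Writing $U(s)=\sum_\sigma|C_\sigma(s)|$, we have
\begin{equation}\label{eq:rU}
r(x_1,s)=\int_{D^{n-1}}U(s)\,dx_2\cdots dx_n.
\end{equation}
The inequalities \eqref{eq:signs} are linear in $(s,y_2,\dots,y_n)$, so
\begin{equation}\label{eq:incl}
(1-h)\,C_\sigma(s)+h\,C_\sigma(-s)\subseteq C_\sigma\big((1-2h)s\big),\qquad0\le h\le1.
\end{equation}
Also $U(-s)=U(s)$, by reflection.

We now check the hypothesis of Theorem~\ref{thm:BM}. Fix $i\in I$. Let $C'$ be the set defined in the same way as $C_\sigma(s)$, but for the family with the $i$th point deleted. The deletion does not change $P$, and $C'$ does not depend on $\sigma_i$. We claim that $\pi_iC_\sigma(s)=C'$. The inclusion $\pi_iC_\sigma(s)\subseteq C'$ is immediate.

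Conversely, take a height vector in $C'$. The convex hull of the corresponding $n-1$ points meets the vertical line over $x_i$ in a segment. Choose $y_i$ so that $(x_i,y_i)$ is the upper end of this segment if $\sigma_i=+1$, and the lower end otherwise. Write
\[
(x_i,y_i)=\sum_{l\ne i}\beta_l\,(x_l,y_l)
\]
with a probability vector $\beta$. The projections are distinct, so $\beta_l<1$ for every $l$. In particular, some interior point of $Q$ has positive weight, and so $|y_i|<w(x_i)$.

For $j\in I\setminus\{i\}$ and $\lambda\in\Lambda_j$, substitution gives
\[
y_j-\sum_{l\ne j}\lambda_ly_l=(1-\lambda_i\beta_j)\Big(y_j-\sum_{l\ne i,j}\lambda_l'y_l\Big),\qquad\lambda_l'=\frac{\lambda_l+\lambda_i\beta_l}{1-\lambda_i\beta_j}.
\]
Here $1-\lambda_i\beta_j>0$, and $\lambda'$ is a probability vector that represents $x_j$ without using $x_i$. Hence \eqref{eq:signs} holds for every index other than $i$. Since the sets $\Lambda_j$ are compact, it continues to hold when $y_i$ is moved slightly in the direction $\sigma_i$. After this move it holds for $i$ as well, which proves the claim.

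The same construction shows that every $C_\sigma(s)$ is nonempty. We begin with the points over the vertices of $P$ and insert the others one at a time.

Apply Theorem~\ref{thm:BM} with $N=n-1$, $A_\sigma=C_\sigma(s)$ and $B_\sigma=C_\sigma(-s)$. By \eqref{eq:incl} and the evenness of $U$, we obtain $U((1-2h)s)\ge U(s)$ for $0\le h\le1$. The lemma follows from \eqref{eq:rU}.
\end{proof}

\subsection{Nonconstancy}

\begin{lem}\label{lem:nonconstant}
The function $r$ is not constant on any facet of $Q$.
\end{lem}

\begin{proof}
Suppose that it is. By symmetry and Lemma~\ref{lem:variation}, we then have $r=p$ on all of $\partial Q$.

Choose a direction $e$ for which the midpoint function $m$ is not affine. For the simplex we may take the direction from the center to a vertex. For the cube we may take the direction of $(1,2,0,\dots,0)$, since the upper and lower chord ends then have their creases at different places.

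Let $g_t=\one_{Q_t}-\one_Q$ for $0\le t\le1$. Then $\int g_t=0$ and $\|g_t\|_{L_1}=O(1-t)$. The support of $g_t$ lies within distance $O(1-t)$ of $\partial Q$. Since $r$ is continuous,
\[
\int g_tr=\int g_t\,(r-p)=o(1-t)\qquad\text{as }t\uparrow1.
\]
Lemma~\ref{lem:variation} now gives
\begin{equation}\label{eq:flat}
p_n(Q_t)=p+o(1-t).
\end{equation}

On the other hand, let $\Delta=W(0)^{1/n}-W(1)^{1/n}$. By Theorem~\ref{thm:steiner}, $\Delta\ge0$, and $\Delta>0$ on a subset of $D^n$ of positive measure. By the concavity in that theorem,
\[
W(t)\ge\big(W(1)^{1/n}+(1-t)\Delta\big)^n\ge W(1)+n(1-t)\,W(1)^{1-1/n}\Delta.
\]
Since $W(1)>0$, integration over $D^n$ gives $p_n(Q_t)\ge p+c(1-t)$ with $c>0$. This contradicts \eqref{eq:flat}.
\end{proof}

\subsection{A correlation inequality}

Let $G$ be a regular simplex or cube of dimension $k\ge1$ with center $c_G$, and fix a facet $G'$ of $G$. Let $\theta$ be uniform on $G'$, and let $\tau\in[0,1]$ be independent of $\theta$ with density $kt^{k-1}$. For a function $f$ on $G$, write
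\[
f_t(\theta)=f\big(c_G+t(\theta-c_G)\big),\qquad\bar f(t)=\E_\theta f_t(\theta).
\]
If $f$ is invariant under the symmetries of $G$, its mean over $G$ is $\E f=\E\bar f(\tau)$.

A monotone function $f$ has the following two properties.
\begin{enumerate}
\item[(a)] For each $t$, the function $f_t$ is monotone on $G'$. Indeed, an edge direction of $G'$ is an edge direction of $G$. Its mirror contains $c_G$ and is therefore preserved by the homothety.
\item[(b)] For each $\theta$, the value $f_t(\theta)$ is nondecreasing in $t$. For the cube this is seen one coordinate at a time. For the simplex, the barycentric coordinates of the point with parameter $t$ are majorized by those of the point with any larger parameter. Hence the first point is reached from the second by permutations and finitely many moves along edge directions towards their mirrors \cite[Section 2.19]{HLP}.
\end{enumerate}

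The first part of the next lemma is an association inequality of Harris type, and has the usual inductive proof. The second part uses convexity to make it quantitative.

\begin{lem}\label{lem:correlation}
\begin{enumerate}
\item If $f$ and $g$ are monotone on $G$, then $\E fg\ge\E f\,\E g$.
\item Let $f$ be continuous, monotone and nonconstant, with $\E f=0$. There is a constant $c_f>0$ such that
\[
\E f\psi\ge c_f\,\E\psi
\]
for every continuous convex function $\psi\ge0$ on $G$ with $\psi(c_G)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove the first part by induction on the dimension, the case of a point being trivial. By (a) and the induction hypothesis, $\E_\theta f_tg_t\ge\bar f(t)\bar g(t)$. By (b), $\bar f$ and $\bar g$ are nondecreasing. Chebyshev's inequality for similarly ordered functions gives $\E\bar f(\tau)\bar g(\tau)\ge\E f\,\E g$.

For the second part, we may replace $\psi$ by its average over the symmetry group, since this changes neither side. Then $\psi$ is monotone. Because $\psi$ is convex and $\psi(c_G)=0$, the ratio $\bar\psi(t)/t$ is nondecreasing.

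Apply the first part on $G'$, and then Chebyshev's inequality for the law of $\tau$ weighted by $\tau$. This gives
\[
\E f\psi\ \ge\ \E\Big[\tau\,\bar f(\tau)\,\frac{\bar\psi(\tau)}{\tau}\Big]\ \ge\ \frac{\E[\tau\bar f(\tau)]}{\E\tau}\;\E\psi.
\]
It remains to show that $c_f:=\E[\tau\bar f(\tau)]/\E\tau$ is positive. The function $\bar f$ is continuous and nondecreasing with $\E\bar f(\tau)=0$, so $c_f>0$ unless $\bar f$ is constant. By (b), $f\ge f(c_G)=\bar f(0)$ everywhere. So if $\bar f$ were constant, the continuous function $f$ would be constant too.
\end{proof}

\section{Subsets of maximal affine surface area}

We call a convex body $L\subseteq Q$ a \emph{maximizer} if $\Omega(L)=A(Q)$. We do not need maximizers to be unique.

\begin{lem}\label{lem:symmetric}
Some maximizer is invariant under all symmetries of $Q$.
\end{lem}

\begin{proof}
The family of maximizers is compact, so we may choose a maximizer $L$ for which $\int_L|x|^2dx$ is least. Let $L'$ be its Steiner symmetral with respect to a hyperplane of symmetry of $Q$. Then $L'\subseteq Q$, and $L'$ is a maximizer by ($\Omega$3). Centering a chord of length $2w$ and midpoint height $m$ lowers the integral of $|x|^2$ along it by $2wm^2$. Hence $L'=L$. The lemma follows because the symmetry group is generated by reflections.
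\end{proof}

\begin{lem}\label{lem:contact}
A maximizer $L$ as in Lemma~\ref{lem:symmetric} contains no point of $\partial Q$ other than centers of facets.
\end{lem}

\begin{proof}
Suppose that $L_0=L\cap F$ contains a point other than the center of the facet $F$. The set $L_0$ is convex and invariant under the symmetries of $F$, which act irreducibly. Therefore $L_0$ contains a $(d-1)$-dimensional ball about the center of $F$.

Use coordinates $(x,z)\in\R^{d-1}\times\R$ with origin at the center of $F$, in which $F\subset\{z=0\}$ and $Q\subset\{z\ge0,\ |x|\le R\}$. By symmetry, $L$ contains the center of $Q$. Hence there is $\rho>0$ such that, for all small $t>0$,
\begin{equation}\label{eq:cyl}
\{|x|\le\rho\}\times[0,t]\subseteq L.
\end{equation}

Let $\Phi_t(x,z)=(x,z/t)$, and let $C_t=L\cap\{z\le t\}$. As $t\downarrow0$, the bodies $\Phi_tC_t$ converge to the cylinder $L_0\times[0,1]$, whose affine surface area is zero. By ($\Omega$1) and ($\Omega$2),
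\begin{equation}\label{eq:smallcap}
\Omega\big(L,\{z\le t\}\big)\le\Omega(C_t)=t^\alpha\,\Omega(\Phi_tC_t)=o(t^\alpha).
\end{equation}

We now replace this cap by a better one. Let $E$ be the ellipsoid $|x|^2/\rho^2+(2z-1)^2\le1$, and let $E_t=\Phi_t^{-1}E$. By \eqref{eq:cyl}, $E_t\subseteq L$. Put
\[
L^+=L\cap\{z\ge t\},\qquad L'=\conv(L^+\cup E_t).
\]
Since $L^+\subseteq L'\subseteq L$, the bodies $L$ and $L'$ agree in $\{z>t\}$.

Let $Y_t$ be the set of points of $\partial E_t$ that have an outer normal $(\xi,-1)$ with $|\xi|<t/(2R)$. For such $\xi$, the function $\xi\cdot x-z$ is negative on $L^+$. Its maximum over $E_t$ is nonnegative, because $E_t$ contains the origin. Hence $Y_t\subseteq\partial L'$.

The set $Y_t$ lies in $\{z<t\}$. It is relatively open in $\partial E_t$, and so also in $\partial L'$ by invariance of domain. Its image $\Phi_tY_t$ is a nonempty open part of $\partial E$ that does not depend on $t$. By ($\Omega$1), $\Omega(L',Y_t)=ct^\alpha$ with $c>0$ independent of $t$. Together with \eqref{eq:smallcap}, this gives
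\[
\Omega(L')\ge\Omega(L)+ct^\alpha-o(t^\alpha)>\Omega(L)
\]
for small $t$. This contradicts the maximality of $L$.
\end{proof}

\section{Local minimality}

Recall that in Case (I) the body $Q$ is a simplex and $K$ is arbitrary, while in Case (II) the body $Q$ is a cube and $K$ is centrally symmetric.

\begin{thm}\label{thm:main}
For every $d\ge2$ and $n\ge d+2$ there are constants $c,\delta_0>0$ with the following property. In Case (I) and in Case (II), every $K$ with $\delta=\delta(K)\le\delta_0$ satisfies
\[
(1+c\delta)\,p_n(Q)\ \le\ p_n(K)\ \le\ (1-\delta)^{-n}\,p_n(Q).
\]
In particular, simplices are strict local minimizers of $p_n$ among convex bodies, and parallelepipeds are strict local minimizers among centrally symmetric convex bodies.
\end{thm}

\begin{proof}
The upper bound holds because $|K|^np_n(K)$ is the volume of the set of $n$-tuples in convex position in $K$, and $K\subseteq Q$.

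For the lower bound, Lemma~\ref{lem:variation} with $M=K$ gives
\[
(1-\delta)^n\,p_n(K)=p(1-n\delta)+n\int_{Q\setminus K}(p-r)\,dx+O(\delta^2).
\]
Divide by $(1-\delta)^n$ and use \eqref{eq:layer}. We obtain
\begin{equation}\label{eq:first}
p_n(K)=p+nd\int(p-r)\,\phi\,d\mu+o(\delta).
\end{equation}

On each facet, the continuous function $p-r$ has mean zero by Lemma~\ref{lem:variation} and symmetry. It is monotone by Lemma~\ref{lem:monotone} and nonconstant by Lemma~\ref{lem:nonconstant}. By Lemma~\ref{lem:phi}, the restriction of $\phi$ to the facet is an admissible $\psi$ in Lemma~\ref{lem:correlation}. Applying that lemma on each facet and summing, we find $c_1>0$, independent of $K$, with
\[
d\int(p-r)\,\phi\,d\mu\ \ge\ c_1\,d\int\phi\,d\mu\ =\ (c_1+o(1))\,\delta.
\]
By \eqref{eq:first}, the lower bound holds with $c=nc_1/(2p)$ once $\delta$ is small enough.
\end{proof}

\begin{rem}
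Central symmetry cannot be dropped in Case (II). Let $e$ be the direction of a diagonal of a two-dimensional face of the cube, so that the chords of the cube are $[-w,w]$. For $0<t<1$, the body with chords $[(t-1)w,(t+1)w]$ is convex. Its midpoint function $tw$ is not affine, and its Steiner symmetral is the cube. By Theorem~\ref{thm:steiner}, it has a smaller value of $p_n$ than the cube, however small $t$ is.
\end{rem}

\begin{thm}\label{thm:affine}
Let $d\ge2$. In Case (I) and in Case (II),
\[
\A(K)=\big(1+\delta+o(\delta)\big)\,\A(Q)\qquad\text{as }\delta=\delta(K)\to0.
\]
In particular, simplices are strict local minimizers of $\A$ among convex bodies, and parallelepipeds are strict local minimizers among centrally symmetric convex bodies.
\end{thm}

\begin{proof}
We have $|K|=1-\delta$ and $A(K)\le A(Q)$. It therefore suffices to prove that $A(K)\ge(1-o(\delta))A(Q)$.

Let $L$ be the maximizer of Lemma~\ref{lem:symmetric}, and fix $\eps\in(0,\frac12)$. For a facet $F$ with center $c_F$, write $F_\eps=c_F+\eps(F-c_F)$. Write a nonzero point of $L$ as $x=sy$ with $y\in\partial Q$ and $0<s\le1$. Then $\|x\|_K=s(1+\phi(y))$. We bound this in two cases.

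Suppose first that $y$ lies in none of the sets $F_\eps$. By Lemma~\ref{lem:contact} and compactness, there is $\gamma>0$, depending only on $d$ and $\eps$, such that $s\le1-\gamma$. Since $\max\phi=o(1)$, we have $\|x\|_K\le1$ when $\delta$ is small enough.

Suppose next that $y\in F_\eps$. Since $\phi$ is convex on $F$ and $\phi(c_F)=0$,
\[
\phi(y)\le2\eps\max_{F_{1/2}}\phi.
\]
Every point of $F_{1/2}$ is the center of a $(d-1)$-dimensional ball of fixed radius contained in $F$. The value of $\phi$ at this point is at most its mean over the ball. As $\phi\ge0$, Lemma~\ref{lem:phi} gives $\max_{F_{1/2}}\phi\le C\int\phi\,d\mu\le C'\delta$. Hence $\|x\|_K\le1+2C'\eps\delta$, where $C'$ depends only on $d$.

Thus $(1+2C'\eps\delta)^{-1}L\subseteq K$ for all sufficiently small $\delta$. By ($\Omega$1),
\[
A(K)\ge(1+2C'\eps\delta)^{-d\alpha}A(Q).
\]
Since $\eps$ is arbitrary, the proof is complete.
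\end{proof}

Granted \eqref{eq:barany}, Theorem~\ref{thm:affine} says that $\lim_{n\to\infty}\big(p_n(K)/p_n(Q)\big)^{1/n}=1+\delta+o(\delta)$. For large $n$, then, it is the upper bound of Theorem~\ref{thm:main} that gives the correct exponential rate to first order in $\delta$.

\end{document}
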